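# Domain size dependent opinion dynamics: proof of ballistic coarsening and effect of noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one dimensional opinion model of Biswas and Sen, in which an individual at a domain boundary sides with the larger neighbouring domain. The value z = 1 of its dynamic exponent has so far rested on simulations and uncontrolled approximations. We prove it, with upper and lower bounds that match up to constants. The density of domain walls is of order 1/t. On a ring of N individuals the order parameter is of order √(t/N) and the consensus time is of order N. The persistence probability lies between two powers of t. All these results survive noise: it is enough that the larger domain is followed with some probability q > 1/2.

---

Opinion formation is often modelled by spin systems, which can be classified by the way they order from a random start [1]. In the one dimensional voter and zero temperature Ising models the domain walls diffuse, so the dynamic exponent is z = 2, and the persistence exponent is θ = 3/8 [2]. Biswas and Sen [3] introduced a rule, their Model I, in which the sizes of the neighbouring domains decide the opinion of a boundary spin. Their simulations gave a wall density $D\propto t^{-1/z}$ and an order parameter $m\propto t^{1/2z}$, with z = 1.02 ± 0.02 and θ ≃ 0.235.

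Similar exponents were later found with thermal-like noise [4], and for annihilating walkers with any bias towards the nearest neighbour [5]. A logarithmic correction to the 1/t decay was reported in Ref. [5]. Sen and Ray [6] found no need for it in larger systems, and supported z = 1 by solving an independent interval approximation numerically. Rigorous work on related coarsening problems includes one-sided bounds on the coarsening rate [7,8] and the study of deterministic interval dynamics [9]. We know of no proof of either bound on D(t) for the model of Ref. [3]. In this paper we prove both.

The opinions are spins $\sigma_x=\pm1$, initially independent and unbiased, on the infinite chain or on a ring of $N\ge4$ sites. A *run* is an interval of equal spins, and a *domain* is a maximal run. Each site is updated at rate one, which is the continuous time form of random sequential updating.

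- If its two neighbours agree, the site adopts their opinion.
- Otherwise it compares the two maximal runs that start at its neighbours and lead away from it. It follows the longer with probability q and the shorter with probability 1−q. A tie is settled by a fair coin.

Model I is the case q = 1, and q = 1/2 is the zero temperature Ising chain. For other q this is a spin form of the walkers of Refs. [5,6]. The rates differ from theirs only at walls where the two domain lengths differ by at most one, or one of them equals one.

On the infinite chain, let D(t) be the density of walls and P(t) the probability that a given spin has not flipped by time t. On the ring, let $m(t)=|\sum_x\sigma_x|/N$ and let $\tau_N$ be the time of consensus. We put κ = 2q−1. The letters c and C denote positive constants that depend only on q and may change from line to line.

**Theorem.** *Let 1/2 < q ≤ 1 and t ≥ 1.*

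*(a)* $c/t\le D(t)\le C/t$.

*(b)* $c\sqrt{t/N}\le\langle m(t)\rangle\le C\sqrt{t/N}$ *for* $t\le cN$.

*(c)* $\langle\tau_N\rangle\le N/\kappa$ *and* $\Pr(\tau_N\le t)\le Ce^{-cN/t}$.

*(d)* $c\,t^{-\theta_2}\le P(t)\le C\,t^{-\theta_1}$ *for some* $0<\theta_1\le\theta_2<\infty$.

*(e) Except with probability* $Ce^{-cn/t}$, *no manipulation of the spins outside* $[-n,n]$ *affects the spins in* $[-n/2,n/2]$ *up to time t.*

The difficulty is that the range of the interaction grows with the domains, so there is no evident bound on the speed of information. Our starting point is that the rule is monotone. From this we first show that domains grow at least linearly. We then show that a large domain can stand in for a boundary condition, which gives (e). The remaining statements follow from these two facts.

We use the standard graphical construction [10]. Let $p_x(\sigma)$ be the probability that an update at x gives +. It is nondecreasing in σ, because raising spins lengthens plus runs and shortens minus runs. (An infinite run is longer than any finite one, and two infinite runs tie.)

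Each site carries two independent Poisson processes of rate one, the *up* and *down marks*. Each mark has an independent uniform label U in (0,1). An up mark sets $\sigma_x=+$ if $U<p_x$, and a down mark sets $\sigma_x=-$ if $U<1-p_x$. Up to any fixed time there are infinitely many unmarked pairs of adjacent opposite spins in both directions. No run crosses such a pair, so the evolution splits into finite pieces and is well defined.

The *data* of a finite interval I are its initial spins and marks. An *I-trajectory* is any evolution that obeys these data on I, while the spins outside I change arbitrarily. The infinite chain is one example. So is a ring of at least |I| sites, extended periodically. Let $\eta^{I,\pm}$ be the I-trajectories with all outside spins frozen at ±. Every mark preserves order, so every I-trajectory lies between $\eta^{I,-}$ and $\eta^{I,+}$. In particular $\eta^{I,+}$ decreases as I grows.

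The chain, the ring and $\eta^{I,\pm}$ all increase when we raise initial spins, add up marks or delete down marks. Call an event *increasing* if these operations preserve it. The Harris–FKG inequality for product measures and Poisson processes [11] states that increasing events are positively correlated, and so are decreasing events.

We need two elementary facts about the walls.

First, a run can only be eroded from its ends. Place a *front* at each end, and move it one step inwards whenever a mark of the opposite sign occurs at its position. The sites from one front to the other keep their sign, whatever happens elsewhere. In time s a front moves a Poisson distance of mean s, so it moves by G or more with probability at most s/G.

Second, consider a wall between domains of lengths a and b. If b ≥ 2, the end spin of the second domain flips at rate φ(a−b), where

$$\varphi(k)=q\ \ (k\ge0),\qquad \varphi(-1)=\tfrac12,\qquad \varphi(k)=1-q\ \ (k\le-2).$$

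If b = 1 it flips at rate one. Walls are never created, so D(t) is nonincreasing.

In the spirit of the empty interval method [12], let $u_t(n)$ be the probability that n given consecutive spins of the chain are all +. Let $g_t(n)$ be the probability that a given bond is a wall with $\min(a,b)\le n\le\max(a,b)$.

**Lemma 1.** *For* $n\ge1$,
$$\partial_t u_t(n+1)\ge\frac{\kappa}{4}\,g_t(n).\tag{1}$$
*In particular* $u_t(n)$ *is nondecreasing in t.*

*Proof.* Let ω(a,b) be the probability that a given bond has a plus domain of length a on its left and a minus domain of length b on its right. Reflection and spin reversal give ω(a,b) = ω(b,a). Counting all losses, and only the gains at the two ends of the block, we get
$$\tfrac12\partial_tu_t(n+1)\ge\sum_{a\ge n}\omega(a,b)\varphi(a-b)-\sum_{a>n}\omega(a,b)\varphi(b-a).$$
The terms with a, b > n cancel by symmetry. The remaining coefficients are nonnegative, and are at least κ/2 when a ≥ n ≥ b. Finally $g_t(n)\le4\sum_{a\ge n\ge b}\omega(a,b)$. Also $u_t(1)=1/2$. ∎

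Next we follow the largest domain in a window. For integers w ≥ 2 and ℓ, give site x the weight
$$h(x)=\max\{0,\;1-\mathrm{dist}(x,[1,\ell])/w\}.$$
Let F be the largest total weight of a domain, attained by a domain Γ. If F ≥ w, only flips of the two end spins of Γ can lower F, each by at most one. Let $r_x$ be the flip rate at x, and let $\Delta_x$ be the resulting change of F, truncated above at 1.

**Lemma 2.** *Suppose* $w\le F<\ell/4$. *Summing over the two end sites of Γ and their two outer neighbours,*
$$\sum r_x\Delta_x\ge-1/w .$$
*The sum is at least* $\kappa-1/w$ *if no domain of opposite sign that meets the support of h is longer than Γ.*

*Proof.* Let a be the length of Γ. Since $w\le F<\ell/4$, Γ meets [1,ℓ], and it leaves more than ℓ/4 sites of this interval on one side, say the right. Its right neighbour has weight at most F. That neighbour therefore lies inside [1,ℓ] and has length b ≤ F ≤ a.

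At the right end, the outer flip has rate at least q and Δ = 1. If b ≤ a−2, the inner flip has rate 1−q and Δ ≥ −1. If b ≥ a−1, the inner flip gives the neighbour weight b+1 ≥ F, so Δ ≥ 0. The right end thus contributes at least κ.

The left end y contributes at least $(1-q)h(y-1)-qh(y)\ge-\kappa-1/w$. If the left neighbour is no longer than Γ, the coefficient 1−q improves to q. If that neighbour misses the support, then h(y) ≤ 1/w. In either case the contribution is at least −1/w. ∎

**Lemma 3.** *There are* $A\ge1$ *and* $0<\delta\le1/72$ *such that* $u_{AL}(L)\ge\delta$ *for every integer* $L\ge1$.

*Proof.* Put
$$w=\lceil40/\kappa\rceil,\qquad c_1=\kappa2^{-w}/4,\qquad A=12/c_1,\qquad \delta=c_1/288 .$$
For L < w the claim already holds at time zero. Let L ≥ w and ℓ = 12L, and let E be the event F ≥ ℓ/4−1. Suppose that $\Pr(E)<c_1/4$ at all times t ≤ AL.

Fix such a time. Let α(n) be the probability that [1,ℓ] contains a plus run of length n. By Lemma 1,
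$$\alpha_*:=\min\{\alpha(w),1/10\}\ge2^{-w}.$$
Let $n_*$ be the largest n with $\alpha(n)\ge\alpha_*$. Then $w\le n_*<\ell/4$.

Any run of length at most ℓ/2 in W = [1−ℓ, 2ℓ] lies in one of five translates of [1,ℓ]. So, with probability at least 1/2, W contains no minus run of length $n_*+1$. This event is increasing. By FKG, with probability at least $\alpha_*/2$ it occurs together with a plus run of length $n_*$ in [1,ℓ]. In that case Γ can be taken to be a plus domain, and the second bound of Lemma 2 applies unless E occurs. The same five translates give $\Pr(F\ge w)\le10\alpha_*$.

Let $\Phi=\min\{\max(F,w),\ell/4\}$. Its drift is nonnegative when F < w and at least −2 on E. Otherwise it is bounded below by the sum in Lemma 2. Hence
$$\partial_t\langle\Phi\rangle\ge\frac{\kappa\alpha_*}2-\frac{10\alpha_*}w-3\Pr(E)>\frac{c_1}4 .$$
By time AL the mean of Φ would grow by more than ℓ/4, which is impossible.

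So $\Pr(E)\ge c_1/4$ at some time t ≤ AL. On E, one of the 36 blocks of length L that make up W is a run. Thus $72u_t(L)\ge c_1/4$, and Lemma 1 completes the proof. ∎

We do not yet know that domains cannot grow much faster than this. We therefore measure time by the domain size, setting
$$t_j=\inf\{t\ge0:\ u_t(2^j)\ge\delta\}.$$
Then $0=t_0\le t_1\le\cdots$ and $t_j\le A2^j$. Also $u_{t_j}(2^j)\ge\delta$, with equality if $t_j>0$. We call $[t_j,t_{j+1}]$ *layer j*.

Fix a multiple K of 4 with K ≥ 100A and $2^{-K/4}\le\delta$, and write $G=G_j=K2^j$. Layer j then lasts at most G/50, and
$$u_{t_{j+1}}(G/4)\le\delta.\tag{2}$$

A trajectory has a *j-shield at z* if the following three conditions hold.

- (S1) At time $t_j$ it is + on $[z-2G,z+2G]$.
- (S2) The two fronts started from the ends of this interval move by at most G during layer j.
- (S3) At no time in layer j is it − on all of $[z+d,z+2d)$, or on all of $(z-2d,z-d]$, for any integer d ≥ G.

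For the chain and for $\eta^{I,+}$ these are increasing events. If a trajectory has a shield, so does every larger trajectory with the same marks.

**Lemma 4.** *The infinite chain has a j-shield at a given site with probability at least* $p_0=\delta^{4K+1}/4$, *for every j.*

*Proof.* Take z = 0. By FKG, (S1) has probability at least $\delta^{4K+1}$. The front estimate gives (S2) probability at least 1/2.

Suppose (S3) fails, and stop at the first violation. This time is attained, since unmarked opposite pairs exclude all but finitely many d. With conditional probability at least 1/2, both fronts of the offending run move by at most d/4 in the rest of the layer. At time $t_{j+1}$ there is then a minus domain of some length b ≥ G/2 within distance 4b of the origin.

Let ν(b) be the density of minus domains of length b at that time. The last event has probability at most
$$\sum_{b\ge G/2}9b\,\nu(b)\le18\sum_{b\ge G/4}(b-G/4+1)\,\nu(b)=18\,u_{t_{j+1}}(G/4).$$
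By (2), (S3) fails with probability at most 36δ ≤ 1/2. Now apply FKG to the three conditions. ∎

**Lemma 5.** *Let* $z<z'$ *and* $[z-2G,z'+2G]\subset I$. *Suppose* $\eta^{I,+}$ *has j-shields at z and z′. Any I-trajectory that agrees with* $\eta^{I,+}$ *on* $[z-2G,z'+2G]$ *at time* $t_j$ *agrees with it on* $[z-G,z'+G]$ *throughout layer j, and is + at z throughout that layer.*

*Proof.* By (S1) and (S2), both trajectories stay + on $[z-G,z+G]$ and on $[z'-G,z'+G]$. We use induction over the marks at sites v between these two cores. Only the case where the neighbours of v differ needs attention. Say the plus run is on the left.

The minus run cannot enter the right core, so it has the same length in both trajectories. If the plus run does not reach z−G, it too has the same length in both. If it does, its length is at least v−z+G in both, while (S3) bounds the minus run by v−z. In all cases $p_v$ is the same in the two trajectories. ∎

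Call an interval I a *t-barrier* if it has a subinterval I° such that, at all times up to t:

- (B1) All I-trajectories agree on I°.
- (B2) Every I-trajectory has spins of both signs in I. Moreover, if one of its domains covers I°, both neighbours of that domain are shorter than I°.

This is a condition on the data of I alone. An interval containing a t-barrier is itself a t-barrier. Two adjacent sites with opposite initial spins form a 0-barrier.

**Lemma 6.** *If I contains two disjoint t-barriers* $I_1,I_2$, *then all I-trajectories agree between them up to time t.*

*Proof.* By (B1) they agree on $I_1^\circ$ and $I_2^\circ$. Use induction over the marks at sites v in between, where again we may suppose that the neighbours of v differ. If neither run starting next to v covers $I_1^\circ$ or $I_2^\circ$, the two lengths are the same in all trajectories. If one run does cover such an interval, (B2) makes it the longer run in all trajectories. ∎

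The central step is the following.

**Proposition.** *There is an integer M such that, for every* $J\ge0$, *an interval of* $2^{M+J}$ *sites is a* $t_J$*-barrier with probability at least 1/2.*

*Proof.* The case J = 0 is clear. Let J ≥ 1, assume the claim for smaller indices, and put i = max(J−M, 0). An interval of $2^J$ sites is then a $t_i$-barrier with probability at least 1/2. For J ≥ M this is the induction hypothesis, and for J < M two sites suffice. It remains to cross the layers j = i, …, J−1, of which there are at most M. Put
$$k=\lceil\sqrt M\rceil,\qquad\Omega=27M^2,\qquad\beta=\tfrac12e^{-2/p_0}p_0^{4k}.$$

Call a box B = [−5x,5x], or a translate of it, *plus-good* if two things hold up to time $t_J$. All B-trajectories agree on the centre [−3x,3x], and each of them always has a plus spin in B. Define *minus-good* by reversing signs.

We claim that, if M is large, then for every integer $y_0\ge K2^J$ there is an $x\in[y_0,\Omega^ky_0]$ for which B is plus-good with probability at least β.

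*Choice of scale.* For $y\ge y_0$, let $\pi_j(y)$ be the probability that $\eta^{[-y,y],+}$ has a j-shield at 0. This event depends only on the data of [−y,y]. The function $\pi_j$ is nonincreasing, and it is at least $p_0$ by Lemma 4. Hence
$$\prod_{s=0}^{k-1}\ \prod_{j=i}^{J-1}\frac{\pi_j(\Omega^{s+1}y_0)}{\pi_j(\Omega^sy_0)}\ge p_0^{M}\ge p_0^{k^2}.$$
So some $y=\Omega^sy_0$ with s < k satisfies
$$\prod_{j=i}^{J-1}\frac{\pi_j(\Omega y)}{\pi_j(y)}\ge p_0^k.\tag{3}$$
Take $x=3M^2y$.

*Finding shields.* Consider the sites $\pm(3x+3yr)$ with $0\le r<M^2$. On each side, divide them into M groups of M consecutive sites. Assign groups to the layers i, …, J−1, going from the outside inwards.

In a group assigned to layer j, let Z count the sites z at which $\eta^{B,+}$ has a j-shield. We have
$$z+[-y,y]\subset B\subset z+[-\Omega y,\Omega y].$$
The second inclusion gives $\langle Z\rangle\ge M\pi_j(\Omega y)$. The first gives $Z\le\bar Z$, where $\bar Z$ counts the corresponding shields of the systems $\eta^{z+[-y,y],+}$. These small boxes are disjoint, so $\bar Z$ is binomial with parameters M and $\pi_j(y)$. By the Cauchy–Schwarz inequality,
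$$\Pr(Z>0)\ge\frac{\langle Z\rangle^2}{\langle\bar Z^2\rangle}\ge\left[\frac{\pi_j(\Omega y)}{\pi_j(y)}\right]^2e^{-1/(Mp_0)}.$$
The events Z > 0 are increasing, and there are at most 2M of them. By FKG and (3), they all occur with probability at least 2β.

*Propagating agreement.* Each of the two end intervals [−5x,−4x) and (4x,5x] contains $3M^2$ disjoint intervals of $2^J$ sites. Both are therefore $t_i$-barriers, except with probability $2^{1-3M^2}$. This is at most β for large M. So with probability at least β we have both barriers and all the shields.

On this event, up to time $t_i$, Lemma 6 shows that all B-trajectories agree on [−4x,4x], and (B2) provides a plus spin. The shields of successive layers are nested, at least $3y\ge2G_j$ apart. Lemma 5 therefore carries the agreement, and a plus spin, through each remaining layer. The region of agreement always contains [−3x,3x]. This proves the claim.

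*Building a barrier.* Apply the claim with $y_0=K2^J$ to obtain a size x′. Apply it again with $y_0=9x'$ to obtain a size x. Take a plus-good box with parameter x. On each side of it place three adjacent boxes with parameter x′, which are plus-good, minus-good and plus-good in this order. The seven boxes are disjoint, so this pattern has probability at least $\beta^7$.

Let I be the union of the boxes and I° the centre of the large one. Then (B1) holds and both signs are present. On either side, a domain covering I° and its neighbour must both end within the three small boxes. That neighbour has length at most
$$2x+3(10x'+1)<6x+1=|I^\circ|,$$
so (B2) holds too.

We have $|I|\le20x\le180K\Omega^{2k}2^J$. Among $\lceil\beta^{-7}\rceil$ disjoint copies of I, at least one is a $t_J$-barrier with probability at least 1/2. Their total length is at most
$$180K\,\Omega^{2k}\lceil\beta^{-7}\rceil\,2^J=e^{O(\sqrt M\log M)}\,2^J .$$
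The implied constant depends only on q. For M large, independently of J, this is at most $2^{M+J}$. ∎

We can now return to real time. By the Proposition, independence and Lemma 6, there is an integer R with the following property. For $I_J=[1-R2^J,(1+R)2^J]$ and every J,
$$\Pr\big(\text{every }I_J\text{-trajectory is }+\text{ on }[1,2^J]\text{ at time }t_J\big)\ge\delta/2.\tag{4}$$
Indeed, the chain has this block with probability at least δ. For large R, both flanks of the block are barriers except with probability δ/2.

With conditional probability at least 1/2, the fronts leave part of the block intact until time $s=t_J+2^J/100$. Reversing signs and using disjoint translates of $I_J$, we find
$$u_s(2^{J+r})\le(1-\delta/4)^{\lfloor2^r/(2R+1)\rfloor}<\delta$$
for a fixed large r. Hence $t_{J+r}\ge s$, and
$$c\,2^J\le t_J\le A2^J\qquad(J\ge r).\tag{5}$$
The Proposition and independence now give, for t ≥ 1,
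$$\Pr(\text{an interval of }n\text{ sites is not a }t\text{-barrier})\le Ce^{-cn/t}.\tag{6}$$

Part (e) of the Theorem follows from (6) and Lemma 6. Since a barrier always contains a wall, (6) also gives the lower bound in (a) and the second bound in (c).

**Proof of the upper bound in (a).** We must show that short domains are rare. Let T be large and ε small, and let n ≤ εT be a power of two. Let $L=2^J$ be the smallest power of two that is at least $n^{1/3}T^{2/3}$. Define F using
$$\ell=\lceil n^{1/6}T^{5/6}\rceil,\qquad w=\lceil\sqrt T\rceil .$$
Then $t_J\le T$ and $\max(n,w)<L/2$, while $L<\ell/4$.

Apply (4) to disjoint translates of $I_J$ inside [1,ℓ]. At time $t_J$ we have F ≥ L, except with probability $C\exp[-c(T/n)^{1/6}]$.

Put $\lambda=T^{-1/2}$ and $\Psi=e^{-\lambda\min(F,L)}$. Suppose $L/2\le F\le L-1$. Lemma 2 and the inequality $e^{-v}-1\le-v+v^2$, valid for |v| ≤ 1, bound the drift of Ψ above by
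$$(\lambda/w+4\lambda^2)\Psi\le5\Psi/T .$$
When F > L−1, the drift is at most $6e^{-\lambda L}$.

Start from F ≥ L, and stop when F first falls below L/2. By Gronwall's inequality, the stopped mean of Ψ stays below $CTe^{-\lambda L}$ up to time 2T. The probability of stopping by then is therefore at most
$$CTe^{-\lambda L/2}\le CT\exp(-T^{1/6}/2).$$

The support of h has at most 2ℓ sites. So at any $t\in[T,2T]$, some domain longer than n meets [0,2ℓ], except with probability $C(n/T)^2$.

Suppose such a domain exists while the origin lies in a domain of length at most n. The first such domain to the right of the origin begins at a wall counted by $g_t(n)$. The density of domains with length in (n/2, n] is thus at most
$$\frac2n\left[C(n/T)^2+2\ell\,g_t(n)\right].\tag{7}$$
By (1),
$$\int_T^{2T}g_t(n)\,dt\le\frac4\kappa\left[\frac12-u_T(n+1)\right]\le\frac{2n}\kappa D(T).$$

Domains longer than εT/2 have density at most 2/(εT). Sum (7) over the powers of two n ≤ εT, and average over t ∈ [T,2T]. Since D is nonincreasing,
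$$D(2T)\le\frac2{\varepsilon T}+\frac CT+C\varepsilon^{1/6}D(T).$$
Fix ε so that the last coefficient is at most 1/4. Then $2TD(2T)\le\frac12TD(T)+C$ for all large T. Hence TD(T) is bounded. ∎

**Proof of (b).** Let $S=\sum_x\sigma_x$ on the ring. All spin correlations are nonnegative by FKG. Comparing the ring with the chain through (e), we have for $|r|\le ct$ and $t\le cN$, with c small,
$$\langle\sigma_0\sigma_r\rangle\ge1-2|r|D(t)-Ce^{-cN/t}\ge\tfrac12 .$$
Hence $\langle S^2\rangle\ge cNt$.

For the fourth moment, put $s=\lceil t\rceil$. As long as $2ks+1\le N$, let $Y_x^k$ be the spin at x and time t of $\eta^{[x-ks,x+ks],+}$, built from the data of the ring. For the next value of k, let $Y_x^k$ be the ring spin itself. Set $Y_x^0=0$ and $X_x^k=Y_x^k-Y_x^{k-1}$.

By (e), $\|X_x^k\|_4\le Ce^{-ck}$. For each k, the ring splits into at most Cks classes, each consisting of at most CN/(ks) sites with independent $X_x^k$. A centred sum of n independent terms has $L^4$ norm at most $C\sqrt n$ times the largest $L^4$ norm of a term. Since ⟨S⟩ = 0,
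$$\|S\|_4\le C\sum_k\sqrt{Nks}\;e^{-ck}\le C\sqrt{Nt}.$$
This is the upper bound. Hölder's inequality, $\langle|S|\rangle\ge\langle S^2\rangle^{3/2}\langle S^4\rangle^{-1/2}$, gives the lower bound. ∎

**Proof of the first bound in (c).** Let a < N be the largest domain length on the ring. If $2\le a\le N-2$, the calculation for the right end in Lemma 2, with all weights equal to one, applies at both ends. It gives a drift of at least 2κ. If a = N−1, the drift is $1-2(1-q)=\kappa$. If a = 1, every flip increases a. The drift is thus at least κ until consensus, and optional stopping gives $\langle\tau_N\rangle\le N/\kappa$. ∎

**Proof of (d).** A j-shield at the origin keeps that spin + throughout layer j. By Lemma 4 and FKG, $P(t_J)\ge2p_0^J$. Together with (5), this is the lower bound.

For the upper bound, put $L=2^J$. Let $E_J$ be the event that the origin stays + up to time $t_J$ in $\eta^{[-L,L],+}$. These events decrease with J, and $P(t_J)\le2\Pr(E_J)$. It is enough to find a fixed r′ such that
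$$\Pr(E_{J+r'})\le(1-c)\Pr(E_J)\quad\text{for all }J.$$

Put $b_0=2(R+1)L+1$ and $T=4b_0/\kappa$. Fix H, independent of J, with $HL\ge100(T+b_0)$. On each side of the central $b_0$ sites, place H adjacent blocks of length L. Require the event (4), with signs reversed, for every block.

These are decreasing events, and they use no data of [−L,L]. So they all occur with probability at least $(\delta/2)^{2H}$, independently of $E_J$. By (5), we can fix r′ with $2^{r'}\ge2R+H+1$ and $t_{J+r'}\ge t_J+T$ for all J.

On these events, at time $t_J$, the system that defines $E_{J+r'}$ has two minus runs of length HL on either side of the origin. With conditional probability at least 3/4, none of their four fronts moves by more than 16T during the next time T.

Until one does, the gap between the two minus domains containing these runs is at most $b_0+32T$. Both domains exceed this length by at least two. The gap therefore has drift at most −κ while it is positive. By optional stopping, the mean time until it closes or a front moves too far is at most $b_0/\kappa=T/4$.

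So with conditional probability at least 1/2 the gap closes within time T. The origin is then −, and $E_{J+r'}$ fails. ∎

In summary, z = 1 holds exactly for Model I, and the laws $D\propto t^{-1}$ and $m\propto t^{1/2}$ hold up to constant factors. In particular there are no logarithmic corrections. The same is true for every q > 1/2, so the dynamic exponent jumps from 2 to 1 at q = 1/2. The value z = 1 is obtained separately from the wall density, the order parameter and the consensus time.

Several questions remain. We have shown that persistence decays algebraically, but not that a single exponent θ exists, and we have not derived the value 0.235. Our constants are far from optimal, and we do not know whether tD(t) converges. The model with rigid individuals [3] is not treated here. Neither is the noise of Ref. [4], for which the update probability depends on the actual difference of the domain sizes, so that shields are no longer exact.

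---

[1] C. Castellano, S. Fortunato and V. Loreto, Rev. Mod. Phys. **81**, 591 (2009).

[2] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995).

[3] S. Biswas and P. Sen, Phys. Rev. E **80**, 027101 (2009); arXiv:0904.1498.

[4] P. Sen, Phys. Rev. E **81**, 032103 (2010).

[5] S. Biswas, P. Sen and P. Ray, J. Phys.: Conf. Ser. **297**, 012003 (2011); arXiv:1104.4696.

[6] P. Sen and P. Ray, arXiv:1409.7541.

[7] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

[8] M. Helmers, B. Niethammer and J. J. L. Velázquez, arXiv:1509.04917.

[9] E. Lazar and R. Pemantle, arXiv:1505.07893; P. Balister, B. Bollobás, J. Lee and B. Narayanan, arXiv:1610.07430.

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).

[11] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 20.4. Gluing by FKG, the second moment method and the selection of a scale by pigeonholing are standard devices in percolation theory.

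[12] D. ben-Avraham, M. A. Burschka and C. R. Doering, J. Stat. Phys. **60**, 695 (1990).
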